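\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{condition}[definition]{Condition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title{Optimal dissipativity for perfect random quasi-periodic paths of stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider stochastic differential equations on $\R^d$ whose coefficients have $m$ periods and are $\gamma$-H\"older in the phase. Let $\alpha$ be the dissipativity constant of the drift and $\beta$ the Lipschitz constant of the diffusion. We prove that the random quasi-periodic path is perfect, so that its pull-back is almost surely a quasi-periodic function, if $\alpha>\frac{\beta^2}{2}\max(1,m/\gamma-1)$. No growth condition is needed. We show that this is the optimal dimension-free bound by constructing dissipative equations whose pull-back path is almost surely unbounded. For smooth coefficients we find the exact moment exponent in every dimension: exponential contraction in $L^p$ implies perfection if and only if $p\geq\min(d-1,m/\gamma)$.
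\end{abstract}

\section{Introduction}

Let $\tau_1,\dots,\tau_m>0$ have rationally independent reciprocals, and put $\T^m=\prod_i\R/\tau_i\Z$. For $r\in\T^m$ and $t\in\R$ we write $r+t=(r_1+t,\dots,r_m+t)$, and we identify $t$ with the point $0+t$ of $\T^m$. A function on $\R$ is quasi-periodic with these periods if it is the restriction of a continuous function on $\T^m$ to this dense line. We study the equation
\begin{equation}\label{SDE}
dX(t)=\tilde b(t,X(t))\,dt+\tilde\sigma(t,X(t))\,dW_t
\end{equation}
on $\R^d$, with coefficients defined on $\T^m\times\R^d$.

Building on the theory of random periodic paths \cite{ZZ}, Feng, Qu and Zhao \cite{FQZ} introduced random quasi-periodic paths. These are solutions $\varphi$ on the whole time axis whose pull-back by the Wiener shift,
\begin{equation}\label{pullback}
t\longmapsto\varphi(t,\theta_{-t}\omega),
\end{equation}
is quasi-periodic. Suppose that $\tilde b$ is dissipative with constant $\alpha$, that $\tilde\sigma$ is $\beta$-Lipschitz in $x$, and that both are $\gamma$-H\"older in $r$. For $m=2$, Theorem 3.5 of \cite{FQZ} gives a unique such path, in a crude sense, when $\alpha>\beta^2/2$. To obtain a \emph{perfect} path, for which \eqref{pullback} is a quasi-periodic function for almost every $\omega$, that theorem also asks that $\tilde b$ grow at most like $|x|^\kappa$, $\kappa\geq1$, and that
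\begin{equation}\label{old}
\alpha>\frac{(p-1)\beta^2}{2},\qquad p\geq(4+2d)\kappa\vee\frac{2\kappa}{\gamma}.
\end{equation}

Related results concern recurrence in distribution \cite{CL}, quasi-periodic measures under weak dissipativity \cite{FQZ2}, and almost periodicity of \eqref{pullback} in probability \cite{RdF}. On the pathwise side, Wang \cite{Wang} studied random almost periodic solutions. J\"ager and Keller \cite{JK}, extending \cite{SS}, proved that a random compact invariant set consists of continuous graphs when all invariant measures on it have negative Lyapunov exponents. We know of no improvement of \eqref{old}, and of no earlier example in which the crude path of \cite{FQZ} fails to be perfect.

We will prove that \eqref{old} and the growth condition can be replaced by
\begin{equation}\label{new}
\alpha>\frac{(p-1)\beta^2}{2},\qquad p=2\vee\frac m\gamma
\end{equation}
(Corollary \ref{cor}), and that no smaller threshold works in all dimensions. Indeed, for $\alpha\leq\beta^2/2$ there may be no tight random path. For every $\alpha$ strictly between $\beta^2/2$ and the threshold in \eqref{new}, we construct an equation for which the crude path exists but \eqref{pullback} is almost surely unbounded (Theorem \ref{thmR}). For $m=2$ this equation satisfies all the structural conditions of \cite{FQZ}, with $\kappa=1$. Thus, for two periods, $\alpha>\beta^2/2$ guarantees perfection in every dimension exactly when $\gamma=1$.

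Our positive results use only exponential contraction of pairs of solutions in $L^p$, for some $p>0$. In these terms we can also treat each dimension separately. For smooth coefficients, $L^p$-contraction guarantees perfection if and only if
\[
p\geq\min\Big(d-1,\frac m\gamma\Big)
\]
(Theorems \ref{thmP} and \ref{thmT}). In particular, for smooth coefficients $\alpha>\beta^2/2$ suffices for all $m$ and $\gamma$ when $d\leq3$.

The re-parameterised equation and the pull-back construction in Section 2 come from \cite{FQZ}. The sufficiency of \eqref{new} is a careful use of Kolmogorov's criterion; see \cite{ScS} for the construction of semi-flows with monotone drift. The main work lies in the bound $d-1$ and in the two examples. The bound $d-1$ combines chaining for flows \cite{Sch}, Li's idea of controlling a ball by its boundary \cite{Li}, and a semi-uniform ergodic argument in the spirit of \cite{SS,JK}. In the examples, solutions contract for each fixed phase, but exceptional phases, depending on the noise, follow expanding orbits. We find these phases by the second moment method for hitting probabilities of Gaussian fields \cite{BLX}. The examples are random analogues of strange non-chaotic attractors \cite{GOPY}. Exceptional parameters of a similar kind occur for random matrix products \cite{GK}. Remark \ref{open} lists what we do not settle.

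\section{Random quasi-periodic path and invariant measure}

\subsection{Existence and uniqueness of random quasi-periodic path}

Let $(\Omega,\F,P)$ be the canonical space of a two-sided Brownian motion $W$ in $\R^l$. Let $\F_t$ be the completed $\sigma$-field of its increments up to time $t$. Matrices carry the Hilbert--Schmidt norm, $\|\cdot\|_q$ is the norm of $L^q(\Omega)$, and $B(x,R)$ is a closed ball. Constants $c,C>0$ may change from line to line.

\begin{condition}\label{A}
The maps $\tilde b:\T^m\times\R^d\to\R^d$ and $\tilde\sigma:\T^m\times\R^d\to\R^{d\times l}$ are continuous. There are $\alpha\in\R$, $\beta>0$ and $\gamma\in(0,1]$ such that for all $r,r',x,y$:
\begin{description}
\item[(1)] $\langle x-y,\tilde b(r,x)-\tilde b(r,y)\rangle\leq-\alpha|x-y|^2$;
\item[(2)] $\|\tilde\sigma(r,x)-\tilde\sigma(r,y)\|\leq\beta|x-y|$;
\item[(3)] $|\tilde b(r,x)-\tilde b(r',x)|+\|\tilde\sigma(r,x)-\tilde\sigma(r',x)\|\leq C(1+|x|)|r-r'|^\gamma$.
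\end{description}
\end{condition}

We say that (3) holds \emph{uniformly} if the factor $1+|x|$ can be dropped, as is assumed in \cite{FQZ}. By \cite[Theorem 3.1.1]{PR}, the re-parameterised equation
\[
K^r(t,s,x)=x+\int_s^t\tilde b(r+v,K^r(v,s,x))\,dv+\int_s^t\tilde\sigma(r+v,K^r(v,s,x))\,dW_v
\]
has a unique solution. The semi-flow of \eqref{SDE} is $u=K^0$.

\begin{condition}[$L^p$-contraction]\label{Cp}
There are $C,\lambda>0$ such that for all $r,x,y$ and $t\geq s$,
\[
\E|K^r(t,s,x)-K^r(t,s,y)|^p\leq Ce^{-\lambda(t-s)}|x-y|^p.
\]
\end{condition}

\begin{definition}\label{def}
A random path is an adapted process $(\varphi(t))_{t\in\R}$ such that $u(t,s,\varphi(s))=\varphi(t)$ a.s.\ for each $t\geq s$. It is tight if its laws form a tight family. It is a random quasi-periodic path if there is a field $(\tilde\varphi(r))_{r\in\T^m}$, continuous in probability, such that $\varphi(t)\circ\theta_{-t}=\tilde\varphi(t)$ a.s.\ for each $t$. It is perfect if there are versions such that, outside one null set, both identities hold at all times and $\tilde\varphi(\cdot,\omega)$ is continuous.
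\end{definition}

Continuity is not listed in \cite[Definition 3.1]{FQZ}. It is, however, part of the notion of quasi-periodic function used there, and it is what the proof there establishes. Without it the periodicity relations impose nothing for $m\geq2$, because $t\mapsto0+t$ is injective.

\begin{theorem}\label{thmC}
Assume Conditions \ref{A} and \ref{Cp} for some $p>0$. Then \eqref{SDE} has a unique tight random path. It is a random quasi-periodic path, and
\begin{equation}\label{holder}
\E|\tilde\varphi(r)|^p\leq C,\qquad \E|\tilde\varphi(r)-\tilde\varphi(r')|^p\leq C|r-r'|^{\gamma p}.
\end{equation}
\end{theorem}

We use Kolmogorov's theorem in the following form \cite[Section 1.4]{Kunita}. Suppose a Banach-valued field on the unit cube or ball of $\R^k$ satisfies $\E|F(v)-F(v')|^q\leq A|v-v'|^{k+\epsilon}$ with $q,\epsilon>0$. Then it has a continuous version, and $\E\sup_{v,v'}|F(v)-F(v')|^q\leq C(k,q,\epsilon)A$.

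The proof of Theorem \ref{thmC} rests on two lemmas.

\begin{lemma}\label{flow}
Assume Condition \ref{A}. For all $q\geq2$ and $T>0$, with suprema over $t\in[s,s+T]$,
\begin{align}
\big\|\sup|K^r(t,s,x)|\big\|_q&\leq C(1+|x|),\label{e1}\\
\big\|\sup|K^r(t,s,x)-K^{r'}(t,s,y)|\big\|_q&\leq C\big(|x-y|+(1+|x|)|r-r'|^\gamma\big).\label{e2}
\end{align}
There is a version of $K$ that is continuous in $(r,t,s,x)$ and, outside one null set, satisfies $K^r(t,s,\cdot)=K^r(t,v,\cdot)\circ K^r(v,s,\cdot)$ for all $r$ and $s\leq v\leq t$. For each $h$, almost surely,
\begin{equation}\label{shift}
K^r(t+h,s+h,x,\omega)=K^{r+h}(t,s,x,\theta_h\omega)\quad\text{for all }r,t,s,x.
\end{equation}
\end{lemma}

\begin{proof}
Let $\hat K$ be the difference in \eqref{e2}, and put $H=|\hat K|^2+(1+|K^r|^2)|r-r'|^{2\gamma}$. By It\^o's formula, $|\hat K|^2$ has drift at most $CH$ and quadratic variation rate at most $CH^2$. The same holds for $|K^r|^2$ with $H=1+|K^r|^2$. The Burkholder--Davis--Gundy and Gronwall inequalities give \eqref{e1} and then \eqref{e2}.

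Next,
\[
\langle y-x,\tilde b(r,y)\rangle\leq|\alpha||y-x|^2+|\tilde b(r,x)||y-x|.
\]
This involves the size of the drift only at $x$. So the same argument gives $\|\sup_{s\leq t\leq s+h}|K^r(t,s,x)-x|\|_q\leq C_Rh^{1/2}$ for $|x|\leq R$ and $h\leq1$. Put $K^r(t,s,x)=x$ for $t\leq s$. The Markov property and \eqref{e2} yield
\[
\Big\|\sup_{|t|\leq T}|K^r(t,s,x)-K^r(t,s+h,x)|\Big\|_q\leq C_Rh^{1/2}\qquad(|s|\leq T).
\]
Apply Kolmogorov's theorem, with $q$ large, to the $C([-T,T];\R^d)$-valued field indexed by $(r,s,x)$. This gives the continuous version. The two identities hold for fixed arguments by uniqueness, and extend by continuity.
\end{proof}

\begin{lemma}\label{suff}
Assume Condition \ref{A}. Condition \ref{Cp} holds if $p\geq2$ and $\alpha>(p-1)\beta^2/2$, and also if $d=p=1$ and $\alpha>0$. If it holds for some $p>0$, then it holds for all slightly larger exponents.
\end{lemma}

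\begin{proof}
Let $\hat K=K^r(t,s,x)-K^r(t,s,y)$. For $q\geq2$, It\^o's formula shows that $e^{q(\alpha-(q-1)\beta^2/2)(t-s)}|\hat K|^q$ is a supermartingale. If $d=1$, then $\hat K$ does not change sign, so $e^{\alpha(t-s)}|\hat K|$ is a supermartingale. For the last claim, use
\[
\E|\hat K|^{p+2\epsilon}\leq(\E|\hat K|^p)^{1-\epsilon}(\E|\hat K|^{p+2})^\epsilon
\]
with $\epsilon$ small, and the first estimate with $q=p+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We use $(a+b)^p\leq2^p(a^p+b^p)$. For every sufficiently large $T$, Condition \ref{Cp} and Lemma \ref{flow} give $C=C(T)$ such that
\begin{align}
\E|K^r(s+T,s,x)|^p&\leq\tfrac12|x|^p+C,\label{drift}\\
\E|K^r(s+T,s,x)-K^{r'}(s+T,s,y)|^p&\leq\tfrac12|x-y|^p+C(1+|x|^p)|r-r'|^{\gamma p}.\nonumber
\end{align}
By iteration, for all $t\geq s$,
\[
\E|K^r(t,s,0)|^p\leq C,\qquad \E|K^r(t,s,0)-K^{r'}(t,s,0)|^p\leq C|r-r'|^{\gamma p}.
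\]
For $s'<s$, conditioning on $\F_s$ gives
\begin{equation}\label{cauchy}
\E|K^r(t,s,x)-K^r(t,s',0)|^p\leq C(1+|x|^p)e^{-\lambda(t-s)}.
\end{equation}
Hence $\varphi^r(t)=\lim_{s\to-\infty}K^r(t,s,0)$ exists in $L^p$, and $K^r(t,s,\varphi^r(s))=\varphi^r(t)$ a.s. Put $\varphi=\varphi^0$ and $\tilde\varphi(r)=\varphi^r(0)$. Then \eqref{holder} holds, and \eqref{shift} gives
\begin{equation}\label{hull}
\varphi^r(t)=\tilde\varphi(r+t)\circ\theta_t\quad\text{a.s.}
\end{equation}
If $\varphi'$ is another tight random path, then
\[
P(|\varphi'(t)-\varphi(t)|>\epsilon)\leq P(|\varphi'(s)-\varphi(s)|>R)+C(R/\epsilon)^pe^{-\lambda(t-s)}.
\]
Letting $s\to-\infty$ and then $R\to\infty$ proves uniqueness.
\end{proof}

\subsection{Quasi-periodic measure and invariant measure}

The results of \cite{FQZ} on laws extend to this setting. Let $\tilde\rho_r$ be the law of $\tilde\varphi(r)$, and let $dr$ be the Haar probability measure of $\T^m$.

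\begin{proposition}
Under the assumptions of Theorem \ref{thmC}, the quasi-periodic family $(\tilde\rho_t)_{t\in\R}$ is the only tight entrance measure of \eqref{SDE}. The semigroup $\tilde P_tf(r,x)=\E f(r+t,K^r(t,0,x))$ has the unique, hence ergodic, invariant probability measure $\int\delta_r\times\tilde\rho_r\,dr$.
\end{proposition}

\begin{proof}
By \eqref{hull}, the transition kernel of $K^r(t,s,\cdot)$ carries $\tilde\rho_{r+s}$ to $\tilde\rho_{r+t}$. This gives the entrance property and invariance. By \eqref{cauchy}, the law of $u(t,s,x)$ tends to $\tilde\rho_t$ as $s\to-\infty$, locally uniformly in $x$. This gives the first uniqueness statement.

For bounded Lipschitz $f$, put $\bar f(r)=\int f(r,y)\tilde\rho_r(dy)$. By \eqref{cauchy}, $\tilde P_tf(r,x)-\bar f(r+t)\to0$ as $t\to\infty$. Any invariant measure has first marginal $dr$, so it gives $f$ the integral $\int\bar f\,dr$.
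\end{proof}

\section{Perfection of random quasi-periodic path}

The following condition is needed only for the bound $d-1$. Here $D$ is the derivative in $x$.

\begin{condition}\label{S}
The coefficients are $C^1$ in $x$, and for some $\kappa\geq0$ and $\epsilon_0\in(0,1]$,
\[
\|D\tilde b(r,x)-D\tilde b(r',y)\|+\|D\tilde\sigma(r,x)-D\tilde\sigma(r',y)\|\leq C(1+|x|+|y|)^\kappa(|r-r'|+|x-y|)^{\epsilon_0}.
\]
\end{condition}

\begin{theorem}\label{thmP}
Assume Conditions \ref{A} and \ref{Cp} for some $p>0$. The random quasi-periodic path is perfect in each of the following cases:
\begin{itemize}
\item[(i)] $p\geq m/\gamma$;
\item[(ii)] $p\geq d-1$ and Condition \ref{S} holds.
\end{itemize}
\end{theorem}

Together with Lemma \ref{suff}, this gives the following.

\begin{corollary}\label{cor}
Assume Condition \ref{A}. Equation \eqref{SDE} has a unique tight random path, and it is a perfect random quasi-periodic path, if
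\[
\alpha>\tfrac{\beta^2}{2}\max\big(1,\tfrac m\gamma-1\big).
\]
Under Condition \ref{S}, one may replace $m/\gamma$ by $\min(d-1,m/\gamma)$, and $\alpha>0$ suffices if $d=1$.
\end{corollary}

We prepare the proof of Theorem \ref{thmP} with two lemmas. The first uses a standard perfection device; compare \cite{AS}.

\begin{lemma}\label{perf}
In Theorem \ref{thmC}, if $\tilde\varphi$ has a continuous version, then the path is perfect.
\end{lemma}

\begin{proof}
Regard $\tilde\varphi$ as a Borel map from $\Omega$ to $C(\T^m;\R^d)$. By \eqref{hull} and continuity, there is a Borel set of full measure on which
\[
\Psi_t(\omega)(r+t):=K^r\big(t,j,\tilde\varphi(r+j,\theta_j\omega),\omega\big)
\]
does not depend on the integer $j\leq t$, and $K^r(t,s,\Psi_s(r+s))=\Psi_t(r+t)$ for all $r$ and $t\geq s$. Put $\Psi=0$ off this set. The process $\Psi$ is continuous in $t$, and $\Psi_t=\tilde\varphi\circ\theta_t$ a.s.\ for each $t$. By Fubini's theorem, almost every $\omega$ therefore satisfies
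\begin{equation}\label{fub}
\Psi_\cdot(\theta_h\omega)=\Psi_{\cdot+h}(\omega)\quad\text{for almost every }h.
\end{equation}
Define $\bar\varphi(\omega)=\int_0^1\Psi_{-h}(\theta_h\omega)\,dh$ when this Bochner integral exists, and $\bar\varphi(\omega)=0$ otherwise. If \eqref{fub} holds, then for \emph{every} $t$ we have $\Psi_{-h}(\theta_{h+t}\omega)=\Psi_t(\omega)$ for almost every $h$. Hence $\bar\varphi(\theta_t\omega)=\Psi_t(\omega)$ for all $t$. The required versions are $\bar\varphi$ and $\varphi(t,\omega)=\bar\varphi(\theta_t\omega)(t)$.
\end{proof}

\begin{lemma}\label{ball}
Assume Conditions \ref{A}, \ref{Cp} and \ref{S} with $p>d-1$. Write $K^r_T=K^r(T,0,\cdot)$. For all large $T$ there are $C,\kappa_1,\epsilon_1>0$ such that, for all $r_0,x$, $R\geq0$ and $\delta\leq1$,
\begin{align}
\E\big(\diam K^{r_0}_T(B(x,R))\big)^p&\leq2^{-p-2}R^p,\label{b1}\\
\E\sup|K_T^r(y)-K_T^{r_0}(y)|^p&\leq C\delta^{\gamma p/2}(1+|x|+R)^p,\label{b2}\\
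\E\sup\|DK_T^r(y)\|^p&\leq\tfrac14+C(1+|x|+R)^{\kappa_1}(\delta+R)^{\epsilon_1}.\label{b3}
\end{align}
The suprema are over $|r-r_0|\leq\delta$ and $y\in B(x,R)$.
\end{lemma}

\begin{proof}
By Lemma \ref{flow}, the image of a compact set stays bounded on $[0,T]$. So for fixed $r$ the flow agrees locally with the flow of cut-off coefficients. By \cite[Theorems 4.5.1 and 4.6.5]{Kunita}, $K_T^r$ is a.s.\ injective and $C^1$.

By invariance of domain, the image of a cube has the same diameter as the image of its boundary. The faces have dimension $d-1<p$. Kolmogorov's theorem on each face of $x+[-R,R]^d$ bounds the left side of \eqref{b1} by $Ce^{-\lambda T}R^p$, with $C$ independent of $T$. For $d=1$ this is just Condition \ref{Cp}. Fatou's lemma also gives $\E\|DK_T^{r_0}(x)\|^p\leq Ce^{-\lambda T}$. Take $T$ so large that $Ce^{-\lambda T}\leq2^{-p-2}$ in both bounds.

For \eqref{b2}, put $R'=1+|x|+R$ and
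\[
F(r,y)=\big(K_T^r(R'y)-K_T^{r_0}(R'y)\big)/R',\qquad |y|\leq1,\ |r-r_0|\leq\delta.
\]
By \eqref{e2}, the increments of $F$ in any $L^q$ are bounded both by $C\delta^\gamma$ and by $C(|r-r'|+|y-y'|)^\gamma$. Take the geometric mean of these bounds and apply Kolmogorov's theorem with $q$ large. Since $F(r_0,\cdot)=0$, this gives \eqref{b2}.

The derivative solves the linearised equation, in which $\langle v,D\tilde b\,v\rangle\leq-\alpha|v|^2$ and $D\tilde\sigma$ is bounded. Its moments on $[0,T]$ are thus bounded uniformly in $(r,x)$. Arguing as in Lemma \ref{flow}, with Condition \ref{S} and H\"older's inequality, we get for every $q$
\[
\|DK^r_T(y)-DK_T^{r'}(y')\|_q\leq C(1+|y|+|y'|)^{\kappa+1}(|r-r'|+|y-y'|)^{\gamma\epsilon_0}.
\]
So $DK_T$ has a version continuous in $(r,y)$, which by continuity is the derivative for all $r$ at once. Kolmogorov's theorem on the ball of radius $\delta+R$ about $(r_0,x)$ gives \eqref{b3}.
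\end{proof}

\begin{proof}[Proof of Theorem \ref{thmP}]
By Lemma \ref{suff} we may assume that the inequality for $p$ is strict. By Lemma \ref{perf} we only need a continuous version of $\tilde\varphi$. In case (i), it is given by \eqref{holder} and Kolmogorov's theorem.

In case (ii), fix $T$ such that \eqref{drift} and Lemma \ref{ball} hold. Fix $r_0$, $R$ and a small $\delta$. With suprema over $|r-r_0|\leq\delta$, put
\begin{gather*}
X_k=K^{r_0}(kT,0,0),\qquad R_k=\sup_{r,\ |x|\leq R}|K^r(kT,0,x)-X_k|,\\
L_k=\sup_{r,\ y\in B(X_k,R_k)}\|DK^r((k+1)T,kT,y)\|.
\end{gather*}
Write $\E_k$ for the conditional expectation given $\F_{kT}$, and $\bar R_k=\delta^{-\gamma/2}R_k$. Constants below do not depend on $r_0$, $R$ or $\delta$. By \eqref{b1} and \eqref{b2}, for small $\delta$,
\[
\E_k\bar R_{k+1}^p\leq\tfrac14\bar R_k^p+C(1+|X_k|^p+R_k^p)\leq\tfrac12\bar R_k^p+C_1(1+|X_k|^p).
\]
Together with \eqref{drift}, this shows that $V_k=1+\bar R_k^p+4C_1|X_k|^p$ satisfies $\E_kV_{k+1}\leq\frac34V_k+C$. Hence $\sup_k\E V_k<\infty$ and $\E_kV_{k+1}^{1/2}\leq\frac{\sqrt3}2V_k^{1/2}+C$. The strong law for $L^2$-bounded martingale differences yields
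\begin{equation}\label{lln}
\limsup_{N\to\infty}\frac1N\sum_{k<N}V_k^{1/2}\leq C\quad\text{a.s.}
\end{equation}

By \eqref{b3}, $\E_kL_k^p\leq\frac14+C\delta^{\epsilon_2}V_k^{\kappa_2}$ for some $\epsilon_2>0$ and $\kappa_2\geq1$. Let $\ell_k=\log(\frac14+L_k^p)$. Use Jensen's inequality and $\log(1+v)\leq v^a/a$ with $a=1/(2\kappa_2)$. This gives
\[
\E_k\ell_k\leq-\log2+C\delta^{a\epsilon_2}V_k^{1/2},\qquad \E_k\ell_k^2\leq CV_k^{1/2}.
\]
By the same strong law and \eqref{lln}, we can fix $\delta$ so that $\limsup_N\frac1N\sum_{k<N}\ell_k<0$ a.s. Thus $\prod_{k<N}L_k\to0$. Now cover $\T^m$ by finitely many $\delta$-balls. The chain rule gives
\begin{equation}\label{collapse}
\sup_{r\in\T^m}\diam K^r(kT,0,B(0,R))\to0\quad\text{a.s., for every }R.
\end{equation}
The bound on $\E V_k$ shows that the variables $\sup_{r\in\T^m}|K^r(kT,0,0)|$, $k\geq0$, are tight.

Let $k'>k$. On the event $\sup_r|K^r(-kT,-k'T,0)|\leq R$ we have
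\[
\sup_r|K^r(0,-kT,0)-K^r(0,-k'T,0)|\leq\sup_r\diam K^r(0,-kT,B(0,R)).
\]
By \eqref{shift}, this event has probability close to one for large $R$, uniformly in $k,k'$. By \eqref{shift} and \eqref{collapse}, the right side tends to zero in probability. So the maps $r\mapsto K^r(0,-kT,0)$ converge in probability in $C(\T^m;\R^d)$. Their limit is a continuous version of $\tilde\varphi$.
\end{proof}

\section{Optimality of the conditions}

Throughout this section, $m\geq1$, the periods and $\gamma\in(0,1]$ are arbitrary.

\begin{theorem}\label{thmR}
Let $\frac{\beta^2}2<\alpha<(\frac m\gamma-1)\frac{\beta^2}2$. For every sufficiently large $d$ there are coefficients of linear growth, with $l=d$, that satisfy Condition \ref{A} with these constants and with (3) uniform, and whose random quasi-periodic path satisfies
\[
\sup_{t\in\mathbb Q}|\varphi(t,\theta_{-t}\omega)|=\infty\quad\text{a.s.}
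\]
\end{theorem}

\begin{theorem}\label{thmT}
Let $d\geq2$ and $0<p<\min(d-1,m/\gamma)$. For some $l$ there are coefficients, $C^\infty$ in $x$, that satisfy Conditions \ref{A} (with (3) uniform), \ref{Cp} and \ref{S}, and have the following property. Almost surely, the restriction of \eqref{pullback} to $\mathbb Q$ has no continuous extension to $\T^m$.
\end{theorem}

\begin{remark}\label{rot}
The bound $\alpha>\beta^2/2$ is also needed when $d\geq2$. Let $J$ be the rotation of $\R^2$ by $\pi/2$, and consider $dX=-\alpha X\,dt+\beta JX\,dW^0+dW'$ with independent Brownian motions $W^0$ in $\R$ and $W'$ in $\R^2$. Then $\hat X=e^{-\beta JW^0}X$ solves $d\hat X=(\beta^2/2-\alpha)\hat X\,dt+dW''$ for a Brownian motion $W''$. If $\alpha\leq\beta^2/2$, then $P(|u(t,s,x)|\leq R)\leq CR^2/(t-s)$ for all $x$. So there is no tight random path.
\end{remark}

\subsection{A zero-one law and a hitting lemma}

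\begin{lemma}\label{01}
In Theorem \ref{thmC}, let $\mathcal D\subset\T^m$ be countable and dense. The events that $\tilde\varphi|_{\mathcal D}$ is bounded, and that it is uniformly continuous, do not depend on $\mathcal D$ up to null sets. Each has probability $0$ or $1$.
\end{lemma}

\begin{proof}
The first claim follows from continuity in probability. We have $\tilde\varphi(r+1,\theta_1\omega)=K^r(1,0,\tilde\varphi(r,\omega),\omega)$ a.s., and $K$ is continuous. So each event is a.s.\ contained in its preimage under $\theta_1$, which is ergodic.
\end{proof}

Fix a map $G_0$ from $\T^m$ to a Euclidean space such that
\[
c|r-r'|^\gamma\leq|G_0(r)-G_0(r')|\leq C|r-r'|^\gamma.
\]
It exists by Assouad's theorem \cite{Assouad} if $\gamma<1$, and any smooth embedding will do if $\gamma=1$. Put $G=(1,G_0)$. Take independent Brownian motions $W^1,\dots,W^n$ and nonzero functions $w_1,\dots,w_n\in C_c(\R)$, and define
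\begin{equation}\label{Y}
Y_i(r)=\int_\R w_i(r_1+t)\langle G(r+t),dW^i_t\rangle,\qquad r\in Q=[0,\delta_0]^m.
\end{equation}
Choose $\delta_0\leq1/4$ so small that $Q$ embeds isometrically in $\T^m$ and, for each $i$, $|w_i(r_1+t)|\geq c$ for all $r\in Q$ and all $t$ in some interval. The distance from $G(r')$ to the line $\R G(r)$ is at least $c|r-r'|^\gamma$. Therefore
\begin{equation}\label{var}
c\leq\operatorname{Var}Y_i(r)\leq C,\qquad\operatorname{Var}(Y_i(r')\mid Y_i(r))\geq c|r-r'|^{2\gamma}.
\end{equation}

Fix an integer $N\geq2$ and numbers $\Lambda>1$ and $c_0,R_0>0$. Call $A\subset\R^n$ \emph{$k$-branching} if there are points $z_v\in B(0,R_0)$, indexed by the words $v\in\{1,\dots,N\}^k$, such that:
\begin{itemize}
\item $B(z_v,c_0\Lambda^{-k})\subset A$ for every $v$;
\item $|z_v-z_{v'}|\geq c_0\Lambda^{-j}$ whenever $v$ and $v'$ differ in one of the first $j$ letters.
\end{itemize}

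\begin{lemma}\label{hit}
Suppose $a=\log N/\log\Lambda$ satisfies $n-m/\gamma<a\leq n$. There are $c>0$, independent of $k$, and finite sets $\Theta_k\subset Q$ with the following property. For any $\Theta'\subset\Theta_k$ and any deterministic $k$-branching sets $A^r$, $r\in\Theta'$,
\[
P\big(Y(r)\in A^r\text{ for some }r\in\Theta'\big)\geq c\,(|\Theta'|/|\Theta_k|)^2.
\]
\end{lemma}

\begin{proof}
Let $\Theta_k$ be a regular grid in $Q$ with at least $\Lambda^{nk}$ points. Let $f^r$ be the average of the uniform probability densities on the $N^k$ balls in $A^r$. These balls have bounded overlap, so $f^r\leq C\Lambda^{(n-a)k}$. We claim that
\begin{equation}\label{frost}
\int_{B(x,R)}f^r\leq CR^a\quad\text{for all }x,R.
\end{equation}
For $R\leq c_0\Lambda^{-k}$ this follows from the bound on $f^r$. If $c_0\Lambda^{-k}<R<c_0\Lambda^{-j}/4$, all words whose balls meet $B(x,R)$ share their first $j$ letters. The integral is then at most $N^{-j}=\Lambda^{-aj}$, and we take $j$ maximal. For $R\geq c_0/4$ the claim is trivial.

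By \eqref{frost}, the convolution of $f^r$ with a Gaussian of covariance at least $\varsigma^2I$ is bounded by $C\varsigma^{a-n}$. Put $\Xi=|\Theta_k|^{-1}\sum_{r\in\Theta'}f^r(Y(r))$. By \eqref{var}, $\E\Xi\geq c|\Theta'|/|\Theta_k|$. Conditioning on $Y(r)$ in each off-diagonal term gives
\[
\E\Xi^2\leq\frac{C\Lambda^{nk}}{|\Theta_k|}+\frac C{|\Theta_k|^2}\sum_{r\neq r'}|r-r'|^{-\gamma(n-a)}\leq C,
\]
because $\gamma(n-a)<m$. Finally, $P(\Xi>0)\geq(\E\Xi)^2/\E\Xi^2$.
\end{proof}

\subsection{A dissipative equation with unbounded pull-back path}

The equation will have an invariant cone over a hyperbolic flow, with noise acting on the radius. Different directions see independent noises. The next lemma shows that this independence costs almost nothing in the Lipschitz constant when the dimension is large.

\begin{lemma}\label{cone}
Let $V$ be a smooth vector field on a compact Riemannian manifold $(\mathcal M,g)$ with $\mathcal L_Vg\leq2\nu g$, where $\nu>0$. Let $\chi:\mathcal M\to\R^{l_0}$ be smooth with $|\chi|\leq1$, and let $\epsilon\in(0,1)$. There are a smooth embedding $\iota$ of $\mathcal M$ in the unit sphere of some $\R^D$, and globally Lipschitz maps $b_0,\sigma_0$ on $\R^D$, such that
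\begin{gather*}
b_0(\varrho\,\iota(\zeta))=\varrho\,d\iota_\zeta(V),\qquad\sigma_0(\varrho\,\iota(\zeta))=\varrho\,\iota(\zeta)\chi(\zeta)^{\top}\qquad(\varrho\geq0,\ \zeta\in\mathcal M),\\
\langle x-x',b_0(x)-b_0(x')\rangle\leq(\nu+\epsilon)|x-x'|^2,\qquad\|\sigma_0(x)-\sigma_0(x')\|\leq(1+\epsilon)|x-x'|.
\end{gather*}
\end{lemma}

\begin{proof}
Embed $\mathcal M$ isometrically in some $\R^{D_0}$ by Nash's theorem \cite{Nash}. Compose with $x\mapsto D_0^{-1/2}(\cos cx_i,\sin cx_i)_i$ for small $c$. This gives a homothetic embedding $\iota_0$ in a unit sphere, with $\kappa_0(\zeta,\zeta')=\langle\iota_0(\zeta),\iota_0(\zeta')\rangle>0$.

Let a dot denote the derivative along $(V,V)$, and put $\nu'=\nu+\epsilon/2$. Since $1-\kappa_0=\frac12|\iota_0(\zeta)-\iota_0(\zeta')|^2$ and $\mathcal L_Vg\leq2\nu g$, we have $-\dot\kappa_0\leq2\nu'(1-\kappa_0)$ near the diagonal. Take the tensor power $\iota=\iota_0^{\otimes q}$, whose kernel is $\kappa=\kappa_0^q$. Note that $q\kappa_0^{q-1}(1-\kappa_0)\leq1-\kappa$, and that $q\kappa_0^{q-1}\to0$ uniformly away from the diagonal. Also $|\chi(\zeta)-\chi(\zeta')|^2\leq C(1-\kappa_0)$. So for large $q$, on all of $\mathcal M\times\mathcal M$,
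\[
-\dot\kappa\leq2\nu'(1-\kappa),\qquad\kappa\,|\chi(\zeta)-\chi(\zeta')|^2\leq C(1-\kappa)/q.
\]

Define $b_0$ and $\sigma_0$ on the cone by the stated formulas. They are Lipschitz there. For $x=\varrho\iota(\zeta)$ and $x'=\varrho'\iota(\zeta')$ we have
\begin{gather*}
|x-x'|^2=(\varrho-\varrho')^2+2\varrho\varrho'(1-\kappa)=\kappa(\varrho-\varrho')^2+(1-\kappa)(\varrho^2+\varrho'^2),\\
\langle x-x',b_0(x)-b_0(x')\rangle=-\varrho\varrho'\dot\kappa\leq\nu'|x-x'|^2.
\end{gather*}
Writing $\chi=\chi(\zeta)$ and $\chi'=\chi(\zeta')$, we get for large $q$
\begin{align*}
\|\sigma_0(x)-\sigma_0(x')\|^2&=\kappa|\varrho\chi-\varrho'\chi'|^2+(1-\kappa)(\varrho^2|\chi|^2+\varrho'^2|\chi'|^2)\\
&\leq(1+\epsilon)\kappa(\varrho-\varrho')^2+\Big(1+\frac C{\epsilon q}\Big)(1-\kappa)(\varrho^2+\varrho'^2)\leq(1+\epsilon)|x-x'|^2.
\end{align*}

By Kirszbraun's theorem \cite{Kir}, maps between subsets of Euclidean spaces extend with the same Lipschitz constant. Apply it to $\sigma_0$. For small $h>0$, the map $x+hb_0(x)$ is $(1+h\nu'+Ch^2)$-Lipschitz on the cone. Extend it to a map $F$ on $\R^D$, and put $b_0(x)=(F(x)-x)/h$. This has one-sided Lipschitz constant at most $\nu'+Ch\leq\nu+\epsilon$.
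\end{proof}

\begin{proof}[Proof of Theorem \ref{thmR}]
A change of time scale multiplies $\alpha$ and $\beta^2$ by the same factor, so we may assume $\tau_1=4$.

\emph{Step 1: parameters.}
Choose $\eta<m/\gamma$ with $\alpha<(\eta-1)\beta^2/2$, and an integer $n>\eta$. Put
\[
\nu=\eta\beta^2/2,\qquad\beta'=\beta/(1+\epsilon),\qquad\alpha'=\alpha+\nu+2\epsilon.
\]
Since $\beta\sqrt{2\eta\nu}-\alpha-\nu-\beta^2/2=(\eta-1)\beta^2/2-\alpha>0$, we can fix $\epsilon$ so small that
\[
\beta'\sqrt{2\eta\nu}>\alpha'+\beta^2/2+2\epsilon.
\]
Let $\mathsf A$ be a high power of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with expanding eigenvalue $\mu$ and eigenvector $\mathbf e=(1,*)$. Put
\[
T=\frac{\log\mu}\nu,\qquad M=\lfloor\mu^{\eta/n}\rfloor,\qquad N=\Big(\Big\lfloor\frac\mu{2M}\Big\rfloor-1\Big)^n.
\]
Let $\psi:[0,T]\to[0,1]$ be smooth, zero near the endpoints, and equal to $1$ on $[1,T-1]$. Let $\mathfrak m$ be the expected maximum of $M^n$ independent centred Gaussians of variance $\int\psi^2$. As $\mu\to\infty$, we have $\mathfrak m/T\to\sqrt{2\eta\nu}$ and $\log N/\log\mu\to n-\eta$. Fix $\mu$ so large that $T\geq5$ and
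\begin{equation}\label{gain}
\beta'\mathfrak m/T>\alpha'+\beta^2/2+2\epsilon,\qquad n-m/\gamma<\log N/\log\mu\leq n.
\end{equation}

\emph{Step 2: the equation.}
Let $\mathcal M$ be the quotient of $(\R^2/\Z^2)^n\times\R$ by $(v,\tau+T)\sim(\mathsf Av,\tau)$, where $\mathsf A$ acts on each factor. Write $v^\pm$ for the expanding and contracting components. The metric
\[
g=d\tau^2+e^{2\nu\tau}|dv^+|^2+e^{-2\nu\tau}|dv^-|^2
\]
descends to $\mathcal M$, and $V=\partial_\tau$ satisfies $\mathcal L_Vg\leq2\nu g$. For $z\in\R^n$, let $\zeta(z,\tau)$ be the class of $((z_1\mathbf e,\dots,z_n\mathbf e),\tau)$.

Divide $[0,1]^n$ into $M^n$ equal cubes, and let $I_i$ be the concentric cube of half the side in the $i$th one. Take smooth $\chi_i:\R^n/\Z^n\to[0,1]$, supported in the interior of the $i$th cube and equal to $1$ on $I_i$. For $\tau\in[0,T]$ put $\chi(v,\tau)=\psi(\tau)(\chi_i(\bar v))_{i\leq M^n}$, where $\bar v$ lists the first coordinates of the $n$ factors. With $e_i$ the standard basis vectors,
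\begin{equation}\label{code}
\chi(\zeta(z,\tau))=\psi(\tau-jT)e_i\quad\text{if }\tau\in[jT,(j+1)T]\text{ and }\mu^jz\in I_i+\Z^n.
\end{equation}
Take $\iota,b_0,\sigma_0$ from Lemma \ref{cone}.

Let $h_1,h_2,h_3\geq0$ be smooth, nonzero and $4$-periodic, supported modulo $4$ in $(\frac14,1)$, $(1,2)$ and $(2,3)$ respectively. Let $\phi\in C_c^\infty(\R^n)$ equal $1$ on $[0,1]^n$. Put $\mathcal E(x)=x\min(|x|^{-1/2},|x|^{-1})$, with $\mathcal E(0)=0$, and
\[
F(\tau,x,z)=h_3(\tau)(1-|x|)^+\phi(e^{\alpha'\tau}z)\,\iota\big(\zeta(e^{\alpha'\tau}z,\tau)\big),\qquad0\leq\tau<4,
\]
extended periodically in $\tau$. The map $\mathcal E$ is bounded, continuous, and the gradient of a convex function. The map $F$ is bounded and globally Lipschitz. Choose $\epsilon'>0$ so that $\epsilon'F$ is $\epsilon$-Lipschitz in $(x,z)$. With $\tau=r_1+t$, the re-parameterised equation on $\R^D\times\R^n$ is
\begin{align*}
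dX&=\big[b_0(X)-\alpha'X-\Gamma h_2(\tau)\mathcal E(X)+\epsilon'F(\tau,X,Z)\big]dt+\beta'\sigma_0(X)\,dW^0,\\
dZ_i&=-\alpha'Z_i\,dt+h_1(\tau)\langle G(r+t),dW^i\rangle,\qquad1\leq i\leq n.
\end{align*}
For every $\Gamma>0$, the coefficients have linear growth and satisfy Condition \ref{A} with $\alpha$ and $\beta$, and (3) is uniform. We can add coordinates solving $dx=-\alpha x\,dt$, and zero columns, to reach $l=d$ for any large $d$. Since $\alpha>\beta^2/2$, Theorem \ref{thmC} applies with $p=2$.

For $r\in Q$, write $\varphi^r=(X,Z)$. We index this process and the Brownian motions by $\tau=r_1+t$. For $\tau\in[1,4]$, the vector $e^{\alpha'\tau}Z_\tau$ is constant and equal to
\[
z^r=S^r+Y(r),\qquad S^r=e^{\alpha'r_1}Z_{r_1}.
\]
Here $Y$ is given by \eqref{Y} with $w_i(\tau)=e^{\alpha'\tau}h_1(\tau)1_{[0,1]}(\tau)$.

\emph{Step 3: return to the origin.}
Since $b_0(0)=0$, $\sigma_0(0)=0$ and $\alpha>\beta^2/2$, It\^o's formula bounds $\E|X_\tau|^2$ and $\E|Z_\tau|^2$ independently of $\Gamma$, $r$ and $\tau$. For $\tau\in[1,2]$ the origin is absorbing for $X$.

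Let $\Phi(\varrho)=\int_0^\varrho dv/\min(\sqrt v,1)$. This function is concave, and $0\leq\Phi(\varrho)\leq2+\varrho$. On $[1,2]$, until $X$ hits zero, the drift of $\Phi(|X|)$ is at most $C(1+|X|)-\Gamma h_2$. Localising and taking expectations gives
\[
\Gamma\,P(X_2\neq0)\int_1^2h_2\leq C.
\]
So we can fix $\Gamma$ and $R_0$ such that, for all $r\in Q$,
\begin{equation}\label{reset}
P\big(X_2=0,\ |S^r|\leq R_0-\sqrt n\big)\geq\tfrac12.
\end{equation}

Suppose that $X_2=0$ and $z^r\in[0,1]^n$. By It\^o's formula and uniqueness, $X_\tau=\varrho_\tau\,\iota(\zeta(z^r,\tau))$, where $\varrho_2=0$ and
\begin{equation}\label{radial}
d\varrho=\big[-\alpha'\varrho-\Gamma h_2\min(\sqrt\varrho,1)+\epsilon'h_3(1-\varrho)^+\big]d\tau+\beta'\varrho\,\langle\chi(\zeta(z^r,\tau)),dW^0\rangle.
\end{equation}
This holds on $[2,4]$, and after that as long as $\varrho\geq1$, since $F$ then vanishes.

\emph{Step 4: the best itinerary.}
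Put $i_0=1$. For $j\geq1$, let $i_j$ be the index $i$ that maximises $\int_{jT}^{(j+1)T}\psi(\tau-jT)\,dW^{0,i}_\tau$. Define the continuous process $H$ on $[4,\infty)$ by $H_4=0$ and the rule that on $[jT,(j+1)T]$ it has the increments of $\int\psi(\tau-jT)\,dW^{0,i}_\tau$, evaluated at $i=i_j$. The blocks with $j\geq1$ are independent and identically distributed, so $H_\tau/\tau\to\mathfrak m/T$ a.s. By \eqref{gain},
\[
\Delta=\inf_{\tau\geq4}\big[\beta'H_\tau-(\alpha'+\beta^2/2+2\epsilon)(\tau-4)\big]>-\infty\quad\text{a.s.}
\]

Let $\varrho^*$ be the value at $\tau=4$ of the solution of \eqref{radial} with $\chi$ replaced by $e_1$. On $[3,4]$ this solution is a positive geometric Brownian motion, so $\varrho^*$ has unbounded support. It is independent of $\Delta$. Put $R_1=\max(1,\Gamma\|h_2\|_\infty/\epsilon)$, and let $\mathcal G^r$ be the intersection of the event in \eqref{reset} with $\{\varrho^*e^\Delta>R_1\}$. The last event depends only on the increments of $W^0$ after $\tau=2$, and its probability is positive and does not depend on $r$. Hence $P(\mathcal G^r)\geq c_1>0$ for all $r\in Q$.

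Define
\[
A_k^r=\{z\in I_{i_0}:\ \mu^jz\in I_{i_j}+\Z^n\text{ for }1\leq j\leq k\}.
\]
On $\{z^r\in A_k^r\}$, \eqref{code} shows that $\int_4^\tau\langle\chi,dW^0\rangle=H_\tau$ for $\tau\leq(k+1)T$. To see this, check it for each of the finitely many deterministic itineraries, and then insert the random one. On $\mathcal G^r\cap\{z^r\in A^r_k\}$ we have $\varrho_4=\varrho^*>R_1$. As long as $\varrho\geq R_1$ and $\tau\leq(k+1)T$, equation \eqref{radial} gives
\[
\log\varrho_\tau\geq\log\varrho^*+\beta'H_\tau-(\alpha'+\beta^2/2+\epsilon)(\tau-4)>\log R_1+\epsilon(\tau-4).
\]
So $\varrho$ stays above $R_1$ on this whole interval. In the original time, for $k\geq1$,
\begin{equation}\label{large}
|\varphi^r(kT)|\geq e^{\epsilon(kT-4)}\quad\text{a.s. on }\mathcal G^r\cap\{z^r\in A_k^r\}.
\end{equation}

\emph{Step 5: some phase follows the best itinerary.}
The set $\mu^{-j}(I_{i_j}+\Z^n)$ consists of cubes of side $\mu^{-j}/(2M)$ at mutual distance at least $\mu^{-j}/2$. Each of them contains at least $N$ cubes of the next level. Hence, on $\mathcal G^r$, the set $A_k^r-S^r$ is $k$-branching, with $\Lambda=\mu$ and $c_0=1/(4M)$.

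Let $\mathcal H$ be generated by $W^0$ and by the increments of $W^1,\dots,W^n$ before $t=0$. Up to $\tau=2$, the process $X$ depends on $Z$ only through its values at $\tau\leq-1$. So $\mathcal G^r$, $S^r$ and $A_k^r$ are $\mathcal H$-measurable, while $Y$ is independent of $\mathcal H$. Apply Lemma \ref{hit} conditionally on $\mathcal H$, with $\Theta'=\{r\in\Theta_k:\mathcal G^r\text{ occurs}\}$. By Jensen's inequality, \eqref{large} and \eqref{hull},
\[
P\Big(\max_{r\in\Theta_k}|\tilde\varphi(r+kT)|\geq e^{\epsilon(kT-4)}\Big)\geq c\,c_1^2\quad\text{for all }k\geq1.
\]
Thus $\tilde\varphi$ is unbounded on a countable dense set with positive probability. Lemma \ref{01}, with $\mathcal D$ the image of $\mathbb Q$, completes the proof.
\end{proof}

\subsection{A smooth equation with discontinuous pull-back path}

\begin{proof}[Proof of Theorem \ref{thmT}]
We may assume $\tau_1=1$. Put $n=d-1$, and write points as $(x,y)\in\R^n\times\R$. Choose $\eta$ with $p<\eta<\min(n,m/\gamma)$. Let $\mu$ be large and $L=\lfloor\mu^{1-\eta/n}\rfloor$. The constants $C$ below do not depend on $\mu$.

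\emph{Step 1: a model map.}
Take a smooth, even, $1$-periodic function $H:\R\to[0,5]$ such that:
\begin{itemize}
\item $|H'|\leq C\mu$, and $H=0$ at distance more than $CL/\mu$ from $\frac12+\Z$;
\item $[0,1]$ contains $L$ intervals at mutual distance at least $1/\mu$, each mapped affinely onto $[1,4]$.
\end{itemize}
Call these intervals and their integer translates \emph{tiles}. Let $\psi:\R^n\to[0,1]$ be smooth, equal to $1$ on $[1,4]^n$, and compactly supported in $(0,\infty)^n$. Define $f:\R^n\to[0,5]^n$ by applying $H$ to each coordinate and then making the assignments $x_i\leftarrow\psi(x)x_i$ for $i=1,\dots,n$ in turn.

The map $f$ is $C\mu$-Lipschitz, and sends each product of tiles affinely onto $[1,4]^n$. If $H$ vanishes at one coordinate, then $f=0$. So $f$ vanishes outside a $\Z^n$-periodic set $U$ of density at most $C(L/\mu)^n\leq C\mu^{-\eta}$. Let $g:\R\to[\frac12,\frac92]$ be smooth, $1$-Lipschitz and the identity on $[1,4]$, and let it act on vectors coordinatewise. For $\xi\in\R^n$ put
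\[
F^0_\xi(x,y)=\big(f(g(x)+\xi),0\big).
\]

\emph{Step 2: the equation.}
Consider three kinds of moves:
\begin{itemize}
\item add to one coordinate a smooth function of the others;
\item multiply one coordinate by $\varepsilon$;
\item rotate the $(x_i,y)$-plane by the angle $\pi\xi_i/5$.
\end{itemize}
For $\varepsilon=0$ the second move erases a coordinate, and we claim that $F^0_\xi$ is then a composition of moves. First erase $y$. When $y=0$, any smooth assignment $x_i\leftarrow h(x)$ is possible: add $h(x)$ to $y$, erase $x_i$, add $y$ to $x_i$, and erase $y$. For each $i$, assign $x_i\leftarrow\cos(\pi g(x_i)/5)$, add $\sqrt{1-x_i^2}$ to $y$, rotate, and erase $y$. The square root is extended smoothly from $|x_i|\leq\cos(\pi/10)$. The $i$th coordinate is now $\cos(\pi(g(x_i)+\xi_i)/5)$. Since $H$ is even, periodic and zero near $\Z$, there is a smooth $h_0$ with $h_0(\cos(\pi z/5))=H(z)$. Assign $x_i\leftarrow h_0(x_i)$. Finally make the assignments with $\psi$. This proves the claim.

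Let $F^\varepsilon_\xi$ be the same composition with $\varepsilon>0$. It is smooth in $(\varepsilon,\xi,x,y)$ and periodic in $\xi$. So $\mathcal R=F^\varepsilon-F^0$ tends to zero in $C^1$ as $\varepsilon\to0$, jointly in $(\xi,x,y)$, for bounded $(x,y)$.

For $\varepsilon>0$, each of the first two moves is the solution map of a smooth differential equation over a time window. The rotation is produced by the Stratonovich equation
\[
dX=\tfrac\pi5w_i(r_1+t)\,J_iX\circ\langle G(r+t),dW^i\rangle,
\]
where $J_i$ generates rotations of the $(x_i,y)$-plane and $w_i$ is a smooth bump. Run the moves in consecutive windows inside $(\frac12,1)$, chosen independently of $\mu$ and $\varepsilon$, and repeat with period $1$ in $r_1+t$. Let $b_1,\sigma_1$ be the resulting It\^o coefficients.

Let $B_0$ be a centred ball containing $[-1,6]^d$. Let $\mathcal V$ be a smooth convex radial function, zero on $B_0$, and a quartic polynomial in the radius near infinity. The flow of $-\nabla\mathcal V$ is $1$-Lipschitz, fixes $B_0$, and brings all of $\R^d$ into a ball $B_1\supset B_0$ within time $\frac14$. Given $\mu$, fix $\varepsilon$ so that, on $B_1$, $|\mathcal R|\leq\frac14$ and $\mathcal R$ has Lipschitz constant at most $2^{-1-2/p}$. Put
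\[
\tilde b=\phi\,b_1-(1-\phi\,w_0(r_1))\nabla\mathcal V,\qquad\tilde\sigma=\phi\,\sigma_1.
\]
Here $w_0$ is smooth and $1$-periodic, has values in $[0,1]$, is supported in $(\frac12,1)+\Z$, and equals $1$ on all the windows. The function $\phi\in C_c^\infty(\R^d)$ equals $1$ on a ball containing all trajectories of the moves started in $B_1$. Condition \ref{A}, for some $\alpha\in\R$ and with (3) uniform, and Condition \ref{S} hold.

For $r_1\in[0,\delta_0]$ and integer $j$ we have
\begin{equation}\label{period}
K^r(j+1,j,\cdot)=F^\varepsilon_{\xi_j(r)}\circ\Pi^r.
\end{equation}
The map $\Pi^r$ is deterministic and $1$-Lipschitz, takes values in $B_1$, and is the identity on $B_0$. The vector $\xi_j(r)$ depends only on the increments of $W$ in $[j,j+1]$, and has independent Gaussian coordinates with variances at least $c$. For $r\in Q$, $\xi_0(r)=Y(r)$ has the form \eqref{Y}.

\emph{Step 3: contraction.}
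For every $z$ we have $P(z+\xi_j(r)\in U)\leq C\mu^{-\eta}$. Two points have the same image under $F^0_\xi$ unless $g(x)+\xi\in U$ for one of them. Hence, for $\mu$ large and all $X,X'\in\R^d$,
\[
\E|K^r(j+1,j,X)-K^r(j+1,j,X')|^p\leq\big(C\mu^{p-\eta}+\tfrac14\big)|X-X'|^p\leq\tfrac12|X-X'|^p.
\]
With \eqref{e2} and \eqref{shift}, this proves Condition \ref{Cp}. Write $\varphi^r(j)=(x_j^r,y_j^r)$ for $r\in Q$. For large $\mu$ we also have
\begin{equation}\label{rare}
P\big(|x_{j+1}^r|>\tfrac14\mid\F_j\big)\leq C\mu^{-\eta}\leq\tfrac14.
\end{equation}

\emph{Step 4: exceptional phases.}
Condition on the increments of $W$ outside $[0,1]$. This fixes $\varphi^r(0)$ and $\xi_j=\xi_j(r)$ for $j\geq1$, and leaves the law of $Y$ unchanged. By \eqref{period}, $(x_j,y_j)=(x^r_j,y^r_j)$ is then a $\Lambda^j$-Lipschitz function of $\xi_0$, with $\Lambda=C\mu\geq\mu$. Let $A^r$ be the set of $\xi_0$ for which $x_j\in[1,4]^n$ for $1\leq j\leq k$. We claim that $A^r$ is $k$-branching, with $N=L^n$, $c_0=\frac14$ and $R_0=2\sqrt n$.

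Write $(x_0,y_0)=\Pi^r\varphi^r(0)$. Choose $N$ products of tiles in $g(x_0)+[0,2]^n$, and, for $1\leq j<k$, $N$ products of tiles in $\xi_j+[\frac32,\frac72]^n$. Choose them at mutual distance at least $1/\mu$ at each level. A word $v$ selects one product at each level $j$. Let $f_j^{-1}$ be the branch of the inverse of $f$ from $[1,4]^n$ to that product.

Consider the compact convex set of sequences
\[
\xi_0\in[0,2]^n,\qquad(x_j,y_j)\in[\tfrac32,\tfrac72]^n\times[-\tfrac14,\tfrac14]\quad(1\leq j\leq k).
\]
Given such a sequence, put $(a_j,a_j')=\mathcal R_{\xi_j}(x_j,y_j)$ for $0\leq j<k$. Define a new sequence by
\begin{gather*}
\hat\xi_0=f_0^{-1}(x_1-a_0)-g(x_0),\qquad\hat x_j=f_j^{-1}(x_{j+1}-a_j)-\xi_j\quad(1\leq j<k),\\
\hat x_k=(2,\dots,2),\qquad\hat y_{j+1}=a_j'\quad(0\leq j<k).
\end{gather*}
This is a continuous self-map, so it has a fixed point by Brouwer's theorem. A fixed point is an orbit of \eqref{period} that visits the tiles selected by $v$. Let $z_v$ be its value of $\xi_0$. If two words differ at level $j$, that is, in letter $j+1$, then $|z_v-z_{v'}|\geq\mu^{-1}\Lambda^{-j}\geq\Lambda^{-j-1}$. Also $B(z_v,\frac14\Lambda^{-k})\subset A^r$. This proves the claim.

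As $\mu\to\infty$, $\log N/\log\Lambda\to n-\eta>n-m/\gamma$. So for a fixed large $\mu$, Lemma \ref{hit} gives $c_2>0$ such that, for every $k$,
\begin{equation}\label{survive}
P\big(\text{for some }r\in\Theta_k,\ |x_j^r|\geq1\text{ for all }1\leq j\leq k\big)\geq c_2.
\end{equation}

\emph{Step 5: discontinuity.}
Suppose $\tilde\varphi$ has a continuous version. Let $O$ be the event that $|\tilde\varphi(r)-\tilde\varphi(r')|>\frac12$ for some $r,r'$ with $|r-r'|\leq\delta$. Choose $\delta$ so that $P(O)\leq\frac14$, and take a finite $\delta$-net of $Q$. Let $r\in\Theta_k$, and let $r'$ be a nearest point of the net. By \eqref{hull}, if $|x_j^r|\geq1$, then $\theta_j\omega\in O$ or $|x_j^{r'}|\geq\frac12$.

By the ergodic theorem, the first alternative has frequency at most $\frac14$. By \eqref{rare} and the martingale strong law, the second has upper frequency at most $\frac14$ for each of the finitely many $r'$. Hence
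\[
\limsup_{k\to\infty}\ \max_{r\in\Theta_k}\frac1k\#\{1\leq j\leq k:|x_j^r|\geq1\}\leq\frac12\quad\text{a.s.}
\]
This contradicts \eqref{survive}. So $\tilde\varphi$ has no continuous version. By Lemma \ref{01}, its restriction to the image of $\mathbb Q$ is almost surely not uniformly continuous.
\end{proof}

\begin{remark}\label{open}
Three questions are not answered here. We do not decide the case of equality $\alpha=(m/\gamma-1)\beta^2/2$ when $m/\gamma>2$. Theorem \ref{thmR} needs large $d$, and the equation in Theorem \ref{thmT} is $L^p$-contracting without being dissipative. So for smooth coefficients with $m/\gamma>2$, the best constant $\alpha/\beta^2$ in a fixed dimension is determined only for $d\leq3$. Finally, we do not know whether Condition \ref{S} can be removed from Theorem \ref{thmP}(ii).
\end{remark}

\end{document}
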